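\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\dm}{\delta\mu}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Endpoint of the chromomagnetic instability in dense quark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The leading-order quark-loop potential of a two-flavor color superconductor is minimized exactly over all constant gluon fields. In the whole unstable region $\Delta<\sqrt2\,\dm$, the minimum is a new condensate, $A^4_x=A^5_y=A^6_z$, which compensates the mismatch $\dm$ in every direction on the Fermi surface. When the screening scale $m_g$ is large, this condensate attains the phase boundary of a {\em one-dimensional} superconductor. No static gluon or diquark field, homogeneous or not, can go beyond that boundary. With the Yang-Mills energy included, pairing survives up to $\dm=(m_g\Delta_0^2/32)^{1/3}$, parametrically beyond the Clogston and LOFF limits. This value is asymptotically exact for constant condensates.
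\end{abstract}

\maketitle

\section{Introduction}

Cold quark matter at high density is expected to be a color superconductor, and it may be present in the cores of compact stars \cite{review}. Charge neutrality and $\beta$ equilibrium separate the Fermi momenta of up and down quarks by $2\dm$. When $\dm$ exceeds the gap $\Delta$, the two-flavor color superconducting (2SC) phase becomes gapless (g2SC) \cite{SH}.

Huang and Shovkovy \cite{HS} discovered that four gluons have a negative Meissner mass squared whenever $\Delta<\sqrt2\,\dm$, and that a fifth joins them in the g2SC phase. They proposed that gluons condense, and left the form of the condensate open.

One possible outcome is the Larkin-Ovchinnikov-Fulde-Ferrell (LOFF) state \cite{ABR,GR}. A single plane wave survives up to $\dm=0.754\Delta_0$, where $\Delta_0$ is the gap at $\dm=0$. A soliton lattice replaces the 2SC phase near $0.7\Delta_0$ \cite{NB}, and a cubic crystal extends the LOFF window by a few percent \cite{CHZ}. Approximate treatments of crystals give wider windows, which still end at a fixed multiple of $\Delta_0$ \cite{BR,Cas}.

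Another possibility is a gluonic phase \cite{GHM}. A condensate of $A^6_z$ was studied in Refs.~\cite{Fuk,KRS}. The closest predecessor of the present work is the gluonic color-spin locked (GCSL) phase, with $A^4_y=A^6_z$ \cite{GHM,HM}. Hashimoto found numerically that it is free of the chromomagnetic instability, and asked whether it is the global minimum \cite{Has}. These studies compare selected ans\"atze, either numerically or in a Ginzburg-Landau expansion.

In this paper, we solve the minimization problem without an ansatz. For every $\Delta$ and $\dm$, we find in closed form the global minimum of the quark-loop potential over all 24 constant gluon components. Throughout the unstable region it is a condensate of three gluons, which we call the triad. We then admit arbitrary inhomogeneous fields and determine the exact boundary of the normal phase in the limit of large screening scale $m_g$. Our main physical conclusion is that the critical mismatch is not a fixed multiple of $\Delta_0$. It is larger by a factor of at least $(m_g/32\Delta_0)^{1/3}$, which diverges at weak coupling.

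\section{Effective potential}
\label{potential}

We use the gauged Nambu--Jona-Lasinio model of Refs.~\cite{GHM,HM} in the mean-field approximation. As in Ref.~\cite{HS}, only the leading order in the average chemical potential $\bar\mu$ is kept. All our results are statements about the resulting potential.

Let $A_i=gA^a_iT^a$ be the gluon field and $\Phi\in\mathbb{C}^3$ the diquark field. Both are static, smooth, and periodic up to gauge transformations, with an arbitrary unit cell. The covariant derivative of $\Phi$ is $D=\nabla+i\cA$, where $\cA=A^T$. For each chirality, up quarks with Fermi velocity $v$ pair with down quarks of velocity $-v$, as described by
\begin{equation}
H_v=\dm+\begin{pmatrix} v\cdot(-i\nabla-A)&\hat\Phi\\ \hat\Phi^\dagger&-v\cdot(-i\nabla+A^T)\end{pmatrix},
\label{H}
\end{equation}
with $\hat\Phi_{\alpha\beta}=\epsilon_{\alpha\beta\gamma}\Phi_\gamma$. Averages over the cell and over unit vectors $v$ are denoted by $\langle\cdots\rangle_x$ and $\langle\cdots\rangle_v$.

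Put $z=\omega+i\dm$ with $\omega>0$. The equation $(i\omega-H_v)\psi=0$ is an ordinary differential equation along each line parallel to $v$. The logarithm of its determinant per unit length is the sum of the exponents of its three growing solutions \cite{JM}. Following the quasiclassical theory \cite{Eil}, we write these solutions as $\psi=(-iR\chi,\chi)^T$. Then
\[
v\cdot DR+2zR+R\hat\Phi^\dagger R=\hat\Phi ,
\]
and the exponents add up to $3z+\langle\tr\hat\Phi^\dagger R\rangle_x$. For $R_{\alpha\beta}=\epsilon_{\alpha\beta\gamma}r_\gamma$ one has $R\hat\Phi^\dagger R=(\Phi^\dagger r)R$ and $\tr\hat\Phi^\dagger R=2\Phi^\dagger r$. The problem thus reduces to
\begin{equation}
(v\cdot D+2z+\Phi^\dagger r)\,r=\Phi,\qquad
w_v(z)\equiv\langle\Phi^\dagger r\rangle_x .
\label{Ric}
\end{equation}
The flow of this equation maps the unit ball holomorphically and strictly into itself. Hence there is exactly one solution with $|r|<1$ along every line, and it is analytic in $z$.

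Relative to the normal phase, the potential is
\begin{align}
\Omega-\Omega_N&=\frac{2\bar\mu^2}{\pi^2}\,(f+Y),\nonumber\\
Y&=\frac{1}{6m_g^2}\sum_{i<j}\langle\tr F_{ij}^2\rangle_x ,
\label{Omega}
\end{align}
where $m_g^2=4\alpha_s\bar\mu^2/3\pi$. The term $Y$ is the Yang-Mills energy, and $f$ contains the quark loop and the contact interaction. With $w=\langle w_v\rangle_v$ and $\Delta^2=\langle|\Phi|^2\rangle_x$,
\begin{equation}
f=\Delta^2\ln\frac{T}{T_0}+2\pi T\sum_{n\ge0}
\Big[\frac{\Delta^2}{\omega_n}-2\,\re w(\omega_n+i\dm)\Big],
\label{fT}
\end{equation}
where $\omega_n=(2n+1)\pi T$ and $T_0=e^{\gamma_E}\Delta_0/\pi$. At $T=0$,
\begin{equation}
f=\lim_{\Lambda\to\infty}\Big[\Delta^2\ln\frac{2\Lambda}{\Delta_0}
-2\int_0^\Lambda\!d\omega\,\re w(\omega+i\dm)\Big].
\label{f0}
\end{equation}

We need three properties of $w_v$. Let $\partial=v\cdot\nabla$ and $\dot r=\partial r/\partial z$. Let $\tilde r$ solve Eq.~(\ref{Ric}) for $-v$ and $z^*$, and put $X=1+\tilde r^\dagger r$. Direct differentiation gives
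\begin{align*}
-\partial\ln(1-|r|^2)&=2\,\re\Phi^\dagger r-\frac{4\omega|r|^2}{1-|r|^2},\\
\partial\ln X&=\tilde r^\dagger\Phi-\Phi^\dagger r,\\
\partial(\tilde r^\dagger\dot r/X)&=-\Phi^\dagger\dot r-2\tilde r^\dagger r/X .
\end{align*}
The left-hand sides average to zero over the cell. Therefore
\begin{gather}
\re w_v\ge0,\qquad w_{-v}(z^*)=w_v(z)^*,\label{pos}\\
\re(1+w_v')=\re\Big\langle\frac{1-\tilde r^\dagger r}{1+\tilde r^\dagger r}\Big\rangle_x>0 .
\label{dos}
\end{gather}
If the integral in Eq.~(\ref{f0}) starts at $\omega=\eta>0$, its second derivative gives $\partial^2f/\partial\dm^2=-2\,\re w'(\eta+i\dm)<2$. Letting $\eta\to0$, we see that $f-\dm^2$ is {\em concave} in $\dm$ for any fixed fields.

\section{Constant gluon condensates}
\label{constant}

In this section $T=0$, and we minimize $f$. The term $Y$ is of relative order $\dm^2/m_g^2$ at fixed $\Delta/\dm$. Its effect is treated in Sec.~\ref{critical}.

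{\em The global minimum.}
Fix $\Phi=(0,0,\Delta)$ with $\Delta>0$, and let $A$ range over all constant fields. For $\Delta\ge\sqrt2\,\dm$, the minimum of $f$ is
\begin{equation}
f_*=\Delta^2\Big(\ln\frac{\Delta}{\Delta_0}-\frac12\Big)+\dm^2 .
\label{f2SC}
\end{equation}
It is attained exactly when the gluons $4,\dots,8$ vanish. For $\Delta<\sqrt2\,\dm$, define
\begin{equation}
s=\sqrt{\dm^2-\Delta^2/2},\qquad b_*=\dm+s .
\label{sb}
\end{equation}
Then the minimum is
\begin{equation}
f_*=\frac{\Delta^2}{2}\ln\frac{\sqrt2\,\Delta b_*}{\Delta_0^2}-\frac{\Delta^2}{4}+\frac{(\dm-s)^2}{2}.
\label{ftriad}
\end{equation}
Up to gauge transformations and rotations, the only minimizer is the triad
\begin{equation}
gA^4_x=gA^5_y=gA^6_z=2q,\qquad q^2=2sb_* ,
\label{triad}
\end{equation}
with all other components zero. We derive these statements in three steps.

{\em Variational formula.}
Let $\nu_v$ be the spectral measure of the matrix $v\cdot\cA$ in the vector $\Phi$. It is the distribution of the Doppler shift $t$ felt by a pair. Its total mass is $\Delta^2$, and $\nu_{-v}$ is its mirror image. For constant fields $r$ is constant, and $y=2z+w_v$ obeys
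\begin{equation}
y-2z=\int\frac{d\nu_v(t)}{y+it}.
\label{y}
\end{equation}
The same equation defines the free convolution with a semicircle law, and we borrow from Biane \cite{Biane} the way of fixing $\re y$ in terms of $\mathrm{Im}\,y$.

Equation (\ref{y}) says that $y$ is a stationary point of
\begin{equation}
W_v=\int d\nu_v(t)\ln\frac{y+it}{\Delta_0}-\frac{(y-2z)^2}{2}.
\label{W}
\end{equation}
Hence $dW_v/dz=2w_v$ on the solution. Also, $\re W_v=\Delta^2\ln(2\omega/\Delta_0)+o(1)$ at large $\omega$. The integral in Eq.~(\ref{f0}) therefore gives $f=\langle V_v(a_v,b_v)\rangle_v$, where $a_v+ib_v$ is a limit point of $y$ as $\omega\to0$, and
\begin{align}
V_v(a,b)={}&\frac12\int d\nu_v(t)\ln\frac{a^2+(b+t)^2}{\Delta_0^2}\nonumber\\
&-\frac{a^2}{2}+\frac{(b-2\dm)^2}{2}.
\label{V}
\end{align}
Put $I=\int d\nu_v\,|y+it|^{-2}$, which equals $|r|^2<1$. The real part of Eq.~(\ref{y}) reads $(1-I)\,\re y=2\omega$. In the limit, $I\le1$ and $a_v(1-I)=0$. Since $V_v$ is concave in $a^2$ with derivative $(I-1)/2$, these are the conditions for its maximum. Thus
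\begin{equation}
f=\Big\langle\max_{a\ge0}V_v(a,b_v)\Big\rangle_v,\qquad |b_v-2\dm|\le\Delta .
\label{minimax}
\end{equation}
The last inequality follows from $|w_v|\le\Delta|r|$.

As a check, take a small field $A^6_z$. Its Doppler shifts are $t=\pm gA^6_zv_z/2$. Expanding Eq.~(\ref{W}) gives a Meissner mass squared $\frac12m_g^2\,\re(\Delta^2/y_0^2)$, with $y_0=i\dm+\sqrt{\Delta^2-\dm^2}$. This agrees with Ref.~\cite{HS} in both the gapped and the gapless phase.

{\em Lower bound and its saturation.}
We combine opposite directions. Put $b=(b_v+b_{-v})/2$ and $c=(b_v-b_{-v})/2$. By Eq.~(\ref{minimax}), the mean of the contributions of $v$ and $-v$ to $f$ is, for every $a>0$, at least
\begin{align}
\frac14\int d\nu_v(t)&\ln\frac{[(t+c)^2+a^2-b^2]^2+4a^2b^2}{\Delta_0^4}\nonumber\\
&-\frac{a^2}{2}+\frac{(b-2\dm)^2+c^2}{2}.
\label{key}
\end{align}
If $b^2\le\Delta^2/2$, choose $a^2=\Delta^2-b^2$. The numerator in the logarithm is then at least $\Delta^4$. Otherwise choose $a^2=\Delta^2/2$, so that it is at least $2\Delta^2b^2$. In either case (\ref{key}) is at least $h(|b|)$, where
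\begin{align}
h(b)={}&\frac{(b-2\dm)^2}{2}\nonumber\\
&+\begin{cases}
\Delta^2\ln\frac{\Delta}{\Delta_0}+\frac{b^2-\Delta^2}{2},& b\le\Delta/\sqrt2,\\[3pt]
\frac{\Delta^2}{2}\ln\frac{\sqrt2\Delta b}{\Delta_0^2}-\frac{\Delta^2}{4},& b\ge\Delta/\sqrt2 .
\end{cases}
\label{h}
\end{align}
The derivative $h'$ equals $2b-2\dm$ and $b+\Delta^2/2b-2\dm$ on the two intervals. It is continuous and strictly increasing. Its zero is at $b=\dm$ if $\Delta\ge\sqrt2\,\dm$, and at $b=b_*$ otherwise. This proves $f\ge f_*$.

In the first case, $A=0$ gives $y=y_0$ and $f=f_*$. In the second case, the triad has
\begin{equation}
\Phi^\dagger(v\cdot\cA)\Phi=0,\qquad (v\cdot\cA)^2\Phi=q^2\Phi
\label{iso}
\end{equation}
for {\em every} unit vector $v$. So $\nu_v$ has equal weights at $t=\pm q$. Since $q^2=b_*^2-\Delta^2/2$, the number
\begin{equation}
y=\Delta/\sqrt2+ib_*
\label{ytriad}
\end{equation}
satisfies $y^2+q^2=i\sqrt2\,\Delta b_*$, and it solves Eq.~(\ref{y}) at $z=i\dm$. This root continues to small $\omega>0$ with $\re y>0$, and therefore with $I<1$. It is thus the physical root. Inserting it in Eq.~(\ref{W}) gives $f=h(b_*)=f_*$.

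{\em Uniqueness.}
If $f=f_*$, all the inequalities above are equalities for almost every $v$. In the first case this forces $c=0$ and $t=0$ on the support of $\nu_v$, that is, $\cA_i\Phi=0$. In the second case it forces $c=0$, $b=b_*$ and $t=\pm q$. Moreover, $a=\Delta/\sqrt2$ must maximize both $V_v$ and $V_{-v}$. Then $I=1$ for both, which makes the weights at $\pm q$ equal. Hence Eq.~(\ref{iso}) holds.

It remains to classify the solutions. For later use we impose only the second condition in Eq.~(\ref{iso}). In block form, with $\Phi$ along the last axis,
\begin{equation}
M(v)\equiv\frac{v\cdot\cA}{q}=\begin{pmatrix}B(v)&u(v)\\u(v)^\dagger&\beta(v)\end{pmatrix},
\label{block}
\end{equation}
the condition reads $|u|^2+\beta^2=|v|^2$ and $(B+\beta)u=0$. Because $\beta$ is linear, $u\neq0$ for generic $v$, so $\det(B+\beta)\equiv0$. The determinant is a Lorentzian quadratic form on Hermitian $2\times2$ matrices, and its null subspaces are at most one-dimensional. Using $\tr B=-\beta$, we obtain $B+\beta=\beta\,nn^\dagger$ with a fixed unit vector $n$. There are two cases.

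(i) If $\beta\equiv0$, then $B=0$ and $u$ is an isometry from $\mathbb{R}^3$ into $\mathbb{C}^2\simeq\mathbb{R}^4$. The unbroken SU(2)$_c$ acts transitively on the unit normals to its image, and it contains $u\to-u$. So the field is the triad, up to a gauge transformation and a rotation.

(ii) If $\beta\not\equiv0$, then $n^\dagger u=0$ and $Bn=0$. The $M_i$ are then Pauli matrices, up to an orthogonal transformation of $v$, acting on a color plane that contains $\Phi$.

The first condition in Eq.~(\ref{iso}) excludes (ii), which completes the derivation. We record that
\begin{equation}
\sum_{i<j}\tr\big(i[M_i,M_j]\big)^2=
\begin{cases}12,&\text{case (i)},\\24,&\text{case (ii)}.\end{cases}
\label{comm}
\end{equation}
The triad therefore has $Y=2q^4/m_g^2$. At finite $m_g$, the minimum of $f+Y$ lies between $f_*$ and $f_*+2q^4/m_g^2$.

In the whole unstable region, the triad has strictly lower $f$ than the g2SC, plane-wave LOFF, one-component gluonic and GCSL states. (The plane wave is gauge equivalent to a constant $A^8$.) The root (\ref{ytriad}) is simple, because $|\int d\nu_v\,(y+it)^{-2}|<I=1$. Hence $f$ is analytic in $A$ near the triad, and its $24\times24$ matrix of second derivatives is nonnegative. This is the quark-loop part of the Meissner mass matrix in the sense of Ref.~\cite{Has}.

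{\em Ground state at fixed mismatch.}
We now also minimize over $\Delta$. The function $h$ is convex in $\Delta^2$. At fixed $b$, its minimum is at $\Delta=\Delta_0$ for $b\le\Delta_0/\sqrt2$, and at $\Delta=\Delta_0^2/(\sqrt2\,b)$ otherwise. The first range gives the 2SC phase, with $f=\dm^2-\Delta_0^2/2$. The second gives
\begin{equation}
f_{\rm tr}=\min_{b\ge\Delta_0/\sqrt2}\Big[\frac{(b-2\dm)^2}{2}-\frac{\Delta_0^4}{8b^2}\Big].
\label{ftr}
\end{equation}
The bracket minus the 2SC value equals $(b-\dm)^2-\frac12(b-\Delta_0^2/2b)^2$. For $\dm\le\Delta_0/\sqrt2$, this is negative exactly when $\dm>(1-1/\sqrt2)b+\Delta_0^2/(2\sqrt2\,b)$. Minimizing over $b$, we find a first-order transition from the 2SC phase to the triad at
\begin{equation}
\dm_1=\sqrt{\sqrt2-1}\;\Delta_0\approx0.644\,\Delta_0 .
\label{dm1}
\end{equation}
It precedes the local instability at $0.707\Delta_0$.

The triad remains the minimum for {\em all} larger $\dm$. Taking $b=2\dm$ shows that $f_{\rm tr}\le-\Delta_0^4/32\dm^2$ there. At large mismatch, $q\simeq2\dm$, $\Delta\simeq\Delta_0^2/(2\sqrt2\,\dm)$, and
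\begin{equation}
f_{\rm tr}=-\frac{\Delta_0^4}{32\dm^2}\Big(1+\frac{4\Delta_0^4}{256\dm^4}+\cdots\Big).
\label{ftr-large}
\end{equation}

{\em Neutral matter.}
A color chemical potential $\mu_c$ adds ${\rm diag}(-\mu_c,\mu_c^T)$ to $H_v$. The map $H_v\to\tau_2H_v^*\tau_2$, with $\tau_2$ acting in Nambu-Gorkov space, reverses $\mu_c$ and changes nothing else. At our order the potential is thus even in $\mu_c$, and $\mu_c=0$ ensures color neutrality.

For electric neutrality, we expand $\Omega_N$ to second order about its own neutral point $\dm_N$. The neutral potential of a configuration is then the maximum over $\dm$ of the concave function $f-\kappa(\dm-\dm_N)^2$. Free quarks give $\kappa=5/3$ for $\dm\ll\bar\mu$, and we use only $1<\kappa\le2$. At given $\Delta$, this potential is at least
\[
U(\Delta)=\max_{\dm}\big[f_*-\kappa(\dm-\dm_N)^2\big].
\]
The minimizer found above, taken at the maximizing $\dm$, attains the bound. Indeed, its $f$ is tangent to $f_*$ there, so it is neutral.

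On the triad branch, $\partial f_*/\partial\dm=\Delta^2/b_*$. Neutrality and the derivative of $U$ then take the form
\begin{align}
b_*&=2\dm_N+\Big(\frac2\kappa-1\Big)\frac{\Delta^2}{2b_*},\nonumber\\
\frac{dU}{d\Delta^2}&=\frac12\ln\frac{\sqrt2\,\Delta b_*}{\Delta_0^2}.
\label{neutral}
\end{align}
On the 2SC branch, $dU/d\Delta^2=\ln(\Delta/\Delta_0)$. Since $b_*$ does not decrease with $\Delta$, the derivative rises continuously from $-\infty$ to $+\infty$ and has a single zero. Among neutral homogeneous states, the triad therefore branches off the 2SC phase continuously, exactly at the threshold $\Delta=\sqrt2\,\dm$ of Ref.~\cite{HS}. It minimizes the quark-loop potential at every weaker diquark coupling.

\section{Critical mismatch}
\label{critical}

{\em Phase boundary for arbitrary static fields.}
We now allow any $\Phi(x)$ and $A(x)$, and $T>0$. Define
\begin{align}
k(E)={}&\ln\frac{T}{T_0}-\psi\Big(\frac12\Big)\nonumber\\
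&+\frac12\sum_\pm\re\psi\Big(\frac12+i\frac{\dm\pm E}{2\pi T}\Big),
\label{k}
\end{align}
where $\psi$ is the digamma function. If $\min_Ek\ge0$, the normal phase is a global minimum for every $m_g$. If $\min_Ek<0$, a triad has lower free energy once $m_g$ is large enough. The exact boundary of the normal phase for $m_g/\Delta_0\to\infty$ is thus
\begin{equation}
\min_Ek(E)=0 .
\label{boundary}
\end{equation}

To prove this, note that $w$ is analytic with nonnegative real part for $\re z>0$, and that $2zw\to\Delta^2$ as $z\to+\infty$. By the Herglotz representation,
\[
w(z)=\frac12\int\frac{dm(E)}{z+iE},
\]
where $m$ is a positive measure of mass $\Delta^2$. It is even by Eq.~(\ref{pos}). Substitution in Eq.~(\ref{fT}) gives
\begin{equation}
f=\int k(E)\,dm(E).
\label{trace}
\end{equation}
This holds at any amplitude of the fields. Since $Y\ge0$, the first statement follows. For the second, choose $E\ge0$ with $k(E)<0$ and take a triad with $q=2E$. Equation (\ref{y}) gives $f=\Delta^2k(E)+O(\Delta^4)$, which is negative for small $\Delta$. The cost $Y=2q^4/m_g^2$ vanishes as $m_g\to\infty$.

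Equation (\ref{boundary}) is the known critical line of a one-dimensional superconductor in an exchange field \cite{1D}. Here it governs a spherical Fermi surface. At large mismatch the minimum is at $E\simeq\dm$, and the critical temperature is $T_c\simeq T_0\Delta_0/4\dm$.

{\em Energy of arbitrary static fields.}
At $T=0$, Eq.~(\ref{trace}) holds with $k=\frac12\ln(4|E^2-\dm^2|/\Delta_0^2)$. Guided by the spectral solution of the one-dimensional soliton lattice \cite{1D,BDK}, define $P\ge\Delta_0^2/2$ by
\begin{gather}
E_\theta=\sqrt{P+\tfrac12\Delta_0^2\cos\theta},\nonumber\\
\langle E_\theta\rangle_\theta=\max(\dm,\,2\Delta_0/\pi),
\label{P}
\end{gather}
where $\theta$ is uniform on $[0,\pi]$. Then every configuration obeys
\begin{equation}
f\ge\dm^2-P .
\label{bound}
\end{equation}

Indeed, $\langle\ln|\xi-\cos\theta|\rangle_\theta\ge-\ln2$ for all real $\xi$. Let $f(E_\theta)$ be the potential of the same fields at mismatch $E_\theta$. Equation (\ref{trace}) then gives $\langle f(E_\theta)\rangle_\theta\ge0$. The function $f-\dm^2$ is concave and even, so it is nonincreasing for $\dm\ge0$. By Jensen's inequality,
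\[
f(\dm)-\dm^2\ge\langle f(E_\theta)-E_\theta^2\rangle_\theta\ge-P .
\]

For $\dm\le2\Delta_0/\pi$ we have $P=\Delta_0^2/2$, and the 2SC phase saturates the bound. Combining this with Eq.~(\ref{dm1}), the 2SC phase ceases to be the global minimum of $f$ at a mismatch $\dm_{\rm 2SC}$ with
\begin{equation}
0.6366<\dm_{\rm 2SC}/\Delta_0<0.6436 .
\label{window}
\end{equation}
At large mismatch we use $\langle\sqrt{1+\xi\cos\theta}\rangle_\theta=1-\xi^2/16-15\xi^4/1024-\cdots$ and find
\begin{equation}
\dm^2-P=-\frac{\Delta_0^4}{32\dm^2}\Big(1+\frac{5\Delta_0^4}{256\dm^4}+\cdots\Big).
\label{bound-large}
\end{equation}
Compare this with Eq.~(\ref{ftr-large}). To leading order, no crystal or inhomogeneous gluon field can improve on the condensation energy of the triad by more than the fraction $\Delta_0^4/256\dm^4$.

{\em Finite Yang-Mills energy.}
At $T=0$ and any $m_g$, the normal phase is not the ground state if
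\begin{equation}
\dm<\dm_*\equiv\left(\frac{m_g\Delta_0^2}{32}\right)^{1/3}.
\label{dmstar}
\end{equation}
For $\dm<\Delta_0/\sqrt2$, the 2SC phase already lies lower. For larger $\dm$, the triad of Eq.~(\ref{ftr}) has $q\le2\dm$, so that
\begin{equation}
f+Y\le-\frac{\Delta_0^4}{32\dm^2}\Big(1-\frac{\dm^6}{\dm_*^6}\Big)<0 .
\label{trial}
\end{equation}

This value is sharp for constant fields. Let $m_g/\Delta_0\to\infty$ with $\dm\ge x\,\dm_*$ for a fixed $x>0$. If $x>1$, then eventually no constant field has $f+Y<0$. If $\dm=x\,\dm_*$ with $x<1$, the bound (\ref{trial}) is asymptotically the minimum, and the minimizer tends to a triad with $q\simeq2\dm$.

To show this, take any sequence of constant fields with $f+Y<0$ in this limit. Note that $\dm/\Delta_0\to\infty$. Put $M(v)=v\cdot\cA/2\dm$, and let $\|M\|$ be its largest operator norm on the unit sphere. Below, $C$ denotes positive constants that are fixed along the sequence.

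First, $M$ stays bounded and its components do not commute in the limit. Choose $a=\Delta$ in Eq.~(\ref{minimax}), and use $(t+2\dm)^2\le2(t+b_v)^2+2\Delta^2$. This gives
\begin{equation}
0>f\ge\frac12\Big\langle\int d\nu_v(t)\Big[\ln\frac{(t+2\dm)^2}{2\Delta_0^2}-1\Big]\Big\rangle_v .
\end{equation}
If $d(v)$ is the distance from $-1$ to the spectrum of $M(v)$, it follows that $\langle\ln d\rangle_v\to-\infty$. Now $d\ge|p|/(1+\|M\|)^2$, where
\[
p(v)=\det[1+M(v)]=1-\tfrac12\tr M(v)^2+\det M(v).
\]
In spherical angles, $p$ is a trigonometric polynomial of bounded degree. The coefficients of such a polynomial are bounded by a constant times its geometric mean on the torus \cite{Mahler}. Therefore $\langle\ln|p|\rangle_v\ge\ln\max|p|-C$, and
\[
\max|p|/(1+\|M\|)^2\to0 .
\]
The even part of $p$ shows that $\max|p|\ge\|M\|^2/2-1$. So $M$ is bounded, and along a subsequence it converges to a limit with $p\equiv0$ on the sphere. For commuting $M_i$, $p$ is a product of three affine functions and cannot vanish on the whole sphere. Hence
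\[
Y\ge C^{-1}\dm^4/m_g^2\ge C^{-1}\Delta_0^4/\dm^2 .
\]

Second, $\Delta$ is of order $\Delta_0^2/\dm$. The case $\Delta\ge\sqrt2\,\dm$ is excluded by Eq.~(\ref{f2SC}). Equation (\ref{ftriad}) and $b_*\ge\dm$ give
\[
\frac{\Delta^2}{2}\Big(\ln\frac{\sqrt2\,\Delta\dm}{\Delta_0^2}-\frac12\Big)\le f<-Y\le-\frac{\Delta_0^4}{C\dm^2}.
\]
So $\Delta\dm/\Delta_0^2$ is bounded above and bounded away from zero.

Third, the Doppler shift becomes isotropic. Use (\ref{key}) with $a^2=\Delta^2/2$, where now $|b-2\dm|\le\Delta$ and $|c|\le\Delta$. The numerator in the logarithm is always at least $\Delta_0^4/C$. For fixed $\eta>0$, it is at least $\dm^4/C$ wherever $|t^2/4\dm^2-1|\ge\eta$. Let $\rho$ be the weight of such $t$ in $\nu_v/\Delta^2$, averaged over $v$. Then
\[
0>f/\Delta^2\ge\rho\ln(\dm/\Delta_0)-C ,
\]
so $\rho\to0$ for each $\eta$. The limit thus satisfies $M(v)^2\hat e=\hat e$ on the sphere, where $\hat e=\Phi/\Delta$. It belongs to case (i) or (ii).

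By Eq.~(\ref{comm}), $Y\ge[32-o(1)]\dm^4/m_g^2$, and the cost is twice as large in case (ii). By Eq.~(\ref{ftr-large}), $f\ge-[1+o(1)]\Delta_0^4/32\dm^2$. For $x>1$ these bounds contradict $f+Y<0$. For $x<1$ they match Eq.~(\ref{trial}) and select case (i). This proves the claim.

\section{Discussion}

We have found the minimum of the quark-loop potential in the whole region where Ref.~\cite{HS} found a negative curvature. The reason for its form is geometric. A single plane wave, a one-component gluon condensate and the GCSL phase give Doppler shifts proportional to $v_z$, $|v_z|$ and $(v_y^2+v_z^2)^{1/2}$, respectively. Each can match the mismatch only on circles of the Fermi sphere. The four unstable gluons span a space large enough to hold all three spatial directions, and the triad has shifts $\pm q$ everywhere. This restores a Cooper logarithm at any $\dm$. Imposed non-Abelian fields are known to help pairing in cold atoms \cite{atoms}. Here the field is generated by the medium itself.

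Only the Doppler shift is isotropic. The triad carries a chromomagnetic field that breaks rotational symmetry, and the energy of this field is what ends the phase at $\dm_*$.

The expansion is controlled when $\Delta_0\ll m_g$ and $\dm\ll m_g$, as at weak coupling with $\dm$ set by a small isospin chemical potential. The neglected curvature of the Fermi surface shifts levels by about $\dm^2/\bar\mu$. At $\dm_*$, we estimate this to be a fraction of order $g$ of the gap. The value $\dm_*$ exceeds the plane-wave LOFF limit when $m_g\gtrsim14\Delta_0$. For $\bar\mu=400$~MeV and $\alpha_s=1$, however, $m_g\approx260$~MeV. With $\Delta_0\sim100$~MeV the Yang-Mills term is then not small, and our results do not replace the numerical phase diagram of Ref.~\cite{HM}. It would be worthwhile to add the triad to that comparison.

Two questions remain open within the model. We have not shown that the triad is stable at nonzero wave number, although Eq.~(\ref{bound}) limits what a modulation could gain. Nor have we excluded that an inhomogeneous field of lower Yang-Mills energy survives beyond $\dm_*$ at finite $m_g$. Fluctuations beyond the mean field and the retardation of gluon exchange lie outside the present calculation.

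\end{document}
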